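\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dg}[1]{\mathcal D(#1)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vep}{\varepsilon}
\newcommand{\refpp}[1]{(\ref{#1})}

\begin{document}

\begin{center}
{\Large\bf A root count for the $5A$ lattices of ranks 8 and 16}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Griess and Lam proved that in each of the ranks 8 and 16 there is just one
rootless even lattice with discriminant group $5^4$, and they determined the two
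isometry groups. We give a short proof which replaces their use of finite
subgroups of Lie groups and of the classification of $EE_8$-pairs by the
pigeonhole principle. Their theorems on embeddings in Niemeier lattices follow,
with some corrections to the groups involved.
\end{abstract}

\tableofcontents

\section{Introduction}

The moonshine path of Griess and Lam \cite{GL} from the $5A$-node of the extended
$E_8$-diagram to the Monster passes through two lattices of determinant $5^4$.
This article gives a simpler proof of the main theorems about these lattices.
The first two are \cite[Theorems 1.1, 1.2]{GL}.

\begin{thm}\label{thR}
(i) Up to isometry, exactly one rootless even lattice $R$ of rank $8$ has
$\dg R\cong 5^4$.

(ii) The natural map $O(R)\to O(\dg R)\cong O^+(4,5)$ is an isomorphism.

(iii) No element of $O(R)$ is an SSD involution.
\end{thm}

\begin{thm}\label{thQ}
(i) Up to isometry, exactly one rootless even lattice $Q$ of rank $16$ has
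$\dg Q\cong 5^4$.

(ii) $O(Q)$ is isomorphic to a subgroup of index $2$ in $Frob(20)\times O^+(4,5)$
containing neither of the two factors.

(iii) The natural map $O(Q)\to O(\dg Q)\cong O^+(4,5)$ is onto, with kernel
$D\cong Dih_{10}$. The SSD involutions of $Q$ are the five involutions of $D$.
They are $EE_8$-involutions and they generate $D$.
\end{thm}

From these we deduce the results in rank 24, which are
\cite[Theorems 1.3, 1.7 and Corollaries 1.4, 1.6]{GL}. The stabilizer for $e=1$
and the centralizer below differ from the groups stated there; see
\refpp{corrections}.

\begin{thm}\label{thLeech}
For $n=8$ and for $n=16$, the Leech lattice $\Lambda$ has sublattices of rank $n$
with discriminant group $5^4$, and $O(\Lambda)$ permutes them transitively.
\end{thm}

\begin{thm}\label{thN}
For a Niemeier overlattice $N$ of $Q\perp R$, write $|N\cap R^*:R|=5^e$. The group
$O(Q\perp R)=O(Q)\times O(R)$ has three orbits on these overlattices. They are
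given by $e=0,1,2$, and $N\cong\Lambda$, $\mathcal N(A_4^6)$, $E_8^3$ in the three
cases. Put $P_0=1$, $P_1=5^2{:}4$ and $P_2=5{:}GL(2,5)$. If $H$ is the stabilizer
of $N$, then
\[
H\cap O(R)\cong P_e,\qquad H\cap O(Q)\cong Dih_{10}.P_e,
\]
and the quotient of $H$ by the product of these two subgroups is $O^+(4,5)$,
$Dih_8$, $1$, respectively. For $e=0$, restriction to $Q$ is an isomorphism
$H\cong O(Q)$.
\end{thm}

\begin{coro}\label{coD}
Embed $Q\perp R$ in $\Lambda$ and let $D$ act trivially on $R$. Then
$N_{O(\Lambda)}(D)$ restricts isomorphically to $O(Q)$ and acts on $R$ with kernel
$D$. Also $C_{O(\Lambda)}(D)\cong (SL(2,5)\circ SL(2,5)){:}2$, where the outer
elements interchange the two factors.
\end{coro}

The idea is the following. Either lattice, of rank $n$ say, is the kernel of a
homomorphism from an even unimodular lattice $U$ to $\FF_5^2$. There are $30n$
roots in $U$ and six lines through $0$ in $\FF_5^2$. By the pigeonhole principle,
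no line receives more than $5n$ roots. So this bound is attained, and the case of
equality provides coordinates on $U$ in which the homomorphism can be written
down. We classify the homomorphisms themselves, not only their kernels. Their
stabilizers have orders just 5 and 50, so the actions on the discriminant groups
are found by inspection.

Apart from standard facts on overlattices and on $O^+(4,5)$, the proofs of
\refpp{thR} and \refpp{thQ} use three classical results: Milgram's formula, the
number $30n$, and the list of simply laced root systems. The classification of
even unimodular lattices of ranks 8 and 16 is not needed. The results we quote are
stated in the appendices.

\subsection{Earlier work}

The proof in \cite{GL} converts sublattices of index 25 into finite subgroups of
Lie groups. It uses the classes and traces of elements of order 5 in $E_8(\CC)$,
Witt's classification in rank 16, and root groups in $O(16,\CC)$. The structure of
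$O(Q)$ is then obtained from a study of the gluings of $R\perp R$ and from the main
theorem of \cite{GLee8}. None of this is used here. We do take from \cite{GL} the
passage to the twelve unimodular overlattices, the models of $R$ and $Q$ in $E_8$
and $E_8\perp E_8$, the observation \refpp{ssd}, and the use of
$\frac85+\frac45>2$ in rank 24. Our count \refpp{six} is an elementary counterpart
of the sum of traces in \cite[Lemma C.3]{GL}.

As reported in \cite{GL}, the uniqueness of $R$ was already known \cite{SH}, and
Scharlau and Hemkemeier confirmed that of $Q$ by a computer enumeration of the 848
classes in its genus. If one assumes a fixed point free isometry of order 5 which
is trivial on the discriminant group, a Hermitian mass formula becomes available;
see Nukui \cite[Proposition 3.13, Remark 3.15]{Nu}.

Lemma \ref{pigeon} is a small case of Kostant's theorem that the order of a regular
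element of an adjoint simple group is at least the Coxeter number \cite{Ko}. The
normalization in \refpp{rank8} is analogous to Elduque's for the
$\ZZ_5^3$-grading of the Lie algebra $E_8$ \cite[Section 2]{El}. Coordinates like
those of \refpp{coords} occur in the Construction B of \cite{LS} and in
\cite[Section 3]{Nu}. Obtaining uniqueness and a group order together from a count
of coordinate systems is the method Conway used for $\Lambda$ \cite{Co}.

\begin{center}
{\bf\large Notation and Terminology}

\medskip
\begin{tabular}{|c|p{9.6cm}|}
\hline
{\bf Notation} & {\bf Explanation}\\ \hline\hline
$x\cdot y$ & the inner product; all lattices are positive definite\\ \hline
root & a vector $x$ of norm $x\cdot x=2$\\ \hline
$L^*$, $\dg L$, $O(L)$ & the dual, the discriminant group $L^*/L$, the isometry
group\\ \hline
SSD sublattice & a sublattice $M\neq0$ with $2M^*\le M$\\ \hline
SSD involution & for such an $M$, the map $t_M$ which is $-1$ on $M$ and $1$ on
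its orthogonal complement\\ \hline
$EE_8$-involution & $t_M$, where $M\cong EE_8=\sqrt2\,E_8$\\ \hline
Niemeier lattice & an even unimodular lattice of rank 24\\ \hline
$\mathcal N(X)$, $\Lambda$ & the Niemeier lattices with root system $X$, and with
no roots\\ \hline
$Dih_{2m}$ & the dihedral group of order $2m$\\ \hline
$Frob(20)$ & the Frobenius group $5{:}4\cong Aut(Dih_{10})$\\ \hline
\end{tabular}
\end{center}

\section{A preliminary count}

\begin{de}
A \emph{marked lattice} is a pair $(U,\varphi)$, where $U$ is an even unimodular
lattice of rank 8 or 16 and $\varphi=(\varphi_1,\varphi_2):U\to\FF_5^2$ is a
homomorphism with rootless kernel. An \emph{isomorphism}
$(U,\varphi)\to(U',\varphi')$ is an isometry $g:U\to U'$ with $\varphi'g=\varphi$.
\end{de}

\begin{lem}\label{markings}
Let $L$ be a rootless even lattice of rank $8$ or $16$ with $\dg L\cong5^4$. Let
$\mathcal M(L)$ be the set of marked lattices $(U,\varphi)$ with $L\le U\le L^*$
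and $\ker\varphi=L$. Then the quadratic space $\dg L$ is split, and
\[
|\mathcal M(L)|=5760=\tfrac15\,|O^+(4,5)|.
\]
An isometry of $L$ which is trivial on $\dg L$ fixes every member of
$\mathcal M(L)$.
\end{lem}

\begin{proof}
The Gauss sum of a nondegenerate quadratic form on $\FF_5^4$ is $25$ if the form
is split and $-25$ otherwise. So $\dg L$ is split, by Milgram's formula
\refpp{quoted}(i). It has 12 totally singular planes, which give the choices for
$U$. For each $U$ there are $|GL(2,5)|=480$ isomorphisms $U/L\to\FF_5^2$. The last
statement holds because $U/L\le\dg L$.
\end{proof}

\begin{lem}\label{pigeon}
Let $X$ be an even lattice of rank $n$ and let $f:X\to\FF_5$ be a homomorphism
with rootless kernel.

(i) $X$ has at most $5n$ roots, with equality only if its root system is
$A_4^{n/4}$.

(ii) In a component of type $A_4$, with roots $\vep_i-\vep_j$, the orthonormal
vectors $\vep_i$ can be indexed by $\FF_5$ so that $f(\vep_i-\vep_j)=i-j$.
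\end{lem}

\begin{proof}
Suppose that $X$ contains $D_4$, with roots $\pm\vep_i\pm\vep_j$. As
$|\ZZ^4:D_4|=2$, the restriction of $f$ to $D_4$ extends to $\ZZ^4$. The four
values $f(\vep_i)^2$ are then distinct, whereas $\FF_5$ has only three squares.
So by \refpp{quoted}(iii), every component of the root system has type $A_k$ for
some $k$.

In such a component the $k+1$ values $f(\vep_i-\vep_0)$ are distinct. Hence
$k\le4$, and the component has $k(k+1)\le5k$ roots. Summing over the components
gives (i). For (ii), index each $\vep_i$ by the value $f(\vep_i-\vep_0)$.
\end{proof}

\begin{prop}\label{six}
Let $(U,\varphi)$ be a marked lattice of rank $n$. For every $1$-space $\ell$ of
$\FF_5^2$, the root system of $\varphi^{-1}(\ell)$ is $A_4^{n/4}$. In particular,
$\varphi$ is onto.
\end{prop}

\begin{proof}
By \refpp{quoted}(ii), $U$ has $30n$ roots. Each lies in one of the six lattices
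$\varphi^{-1}(\ell)$. Lemma \ref{pigeon}(i) applies to these lattices, so equality
holds for all six.
\end{proof}

\section{Uniqueness and isometries of $R$}

\begin{nota}\label{coords}
Let $A=A_4$, and let $e_i$ $(i\in\FF_5)$ be the projection of $\vep_i$ to
$\QQ\otimes A$. The $e_i$ span $A^*$, with the single relation $\sum e_i=0$, and
$e_i\cdot e_j=\delta_{ij}-\frac15$. Define homomorphisms $\sigma,\mu:A^*\to\FF_5$ by
\[
\sigma(e_i)=1,\qquad \mu(e_i)=i.
\]
Then $\ker\sigma=A$ and $x\cdot y\equiv-\frac15\sigma(x)\sigma(y)\pmod\ZZ$. We use
three isometries of $A^*$:
\[
\begin{array}{lll}
\tau:e_i\mapsto e_{i+1}, &\quad \sigma\tau=\sigma, &\quad \mu\tau=\mu+\sigma;\\
\nu:e_i\mapsto -e_{-i}, &\quad \sigma\nu=-\sigma, &\quad \mu\nu=\mu;\\
\delta:e_i\mapsto e_{2i}, &\quad \sigma\delta=\sigma, &\quad \mu\delta=2\mu.
\end{array}
\]
Put
\begin{gather*}
E=\{(x,y)\in A^*\perp A^*\mid \sigma(y)=2\sigma(x)\},\\
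\psi(x,y)=\bigl(\sigma(x),\ \mu(x)+\mu(y)\bigr),\qquad h=\tau\oplus\tau^2.
\end{gather*}
\end{nota}

The lattice $E$ contains $A\perp A$ with index 5, and is generated over it by the
root $(e_0,e_0+e_1)$. So $E$ is a unimodular root lattice of rank 8, that is,
$E\cong E_8$. The kernel of $\psi_1$ on $E$ is $A\perp A$, and $\psi_2$ vanishes on
no root of $A\perp A$. Thus $(E,\psi)$ is a marked lattice.

\begin{prop}\label{rank8}
Every marked lattice of rank $8$ is isomorphic to $(E,\psi)$. The automorphism
group of $(E,\psi)$ is $\la h\ra$, of order $5$.
\end{prop}

\begin{proof}
Let $(U,\varphi)$ have rank 8. By \refpp{six}, $\ker\varphi_1$ has determinant 25
and contains a copy of $A\perp A$, so equals it. By \refpp{pigeon}(ii) we may
therefore assume that
\[
\ker\varphi_1=A\perp A\le U\le A^*\perp A^*,\qquad
\varphi_2=\psi_2\ \text{ on }A\perp A.
\]
Take $(x,y)\in U$ with $\varphi_1(x,y)=1$. Its norm is an integer, so
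$\sigma(x)^2+\sigma(y)^2=0$, and the nonzero pair $(\sigma(x),\sigma(y))$ is
$(\pm1,\pm2)$ or $(\pm2,\pm1)$. Our assumptions are preserved if we exchange the
two summands or apply $\nu$ to one of them. So we may take this pair to be $(1,2)$.
Then $U=E$ and $\varphi_1=\psi_1$. Since $\varphi_2-\psi_2$ vanishes on
$\ker\psi_1$, it equals $c\psi_1$ for some $c\in\FF_5$. Now $\tau^a\oplus\tau^b$
preserves $E$, and
\begin{equation}\label{shift}
\psi\circ(\tau^a\oplus\tau^b)=\bigl(\psi_1,\ \psi_2+(a+2b)\psi_1\bigr).
\end{equation}
Hence $\tau^c\oplus1$ is an isomorphism $(U,\varphi)\to(E,\psi)$.

An automorphism of $(E,\psi)$ preserves $A\perp A$ and its coset with
$\sigma$-values $(1,2)$. The group $O(A)=\{\pm1\}\times Sym_5$ acts on $A^*/A$
through its first factor, and $2\ne\pm1$. So the automorphism preserves each
summand and permutes the $e_i$ in it. It also preserves $\mu(e_i-e_j)=i-j$, so both
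permutations are translations. Thus it is some $\tau^a\oplus\tau^b$. By
\eqref{shift}, such a map is an automorphism exactly when $a+2b=0$, that is, when
$b=2a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thR}]
(i) Let $R=\ker\psi$, a rootless even lattice of determinant $5^4$. We have
$1+h+\dots+h^4=0$, so $\det(h-1)=25$ and $\prod_{k=1}^4(1-h^k)=5$. The lattice
$(h-1)E$ lies in $R$ and has the same index in $E$. Hence, taking duals for the
second equality,
\begin{equation}\label{chain}
(h-1)E=R,\qquad (h-1)R^*=E.
\end{equation}
Therefore $5R^*\le(h-1)^2R^*=R$, and $\dg R\cong5^4$. Uniqueness follows from
\refpp{markings} and \refpp{rank8}.

(ii) An isomorphism between two members of $\mathcal M(R)$ preserves their common
kernel $R$. So $O(R)$ is transitive on $\mathcal M(R)$, with stabilizer $\la h\ra$.
By \refpp{markings}, $|O(R)|=|O^+(4,5)|$ and the kernel of the action on $\dg R$
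lies in $\la h\ra$. By \eqref{chain}, $h$ is not in this kernel.

(iii) An SSD involution would act trivially on $\dg R$, by \refpp{ssd}.
\end{proof}

\section{Uniqueness and isometries of $Q$}

\begin{nota}
For $u,v\in E$, put $\Psi(u,v)=\psi(u)+\psi(v)$ and $t(u,v)=(v,u)$. Every root of
$E\perp E$ lies in one of the summands, so $(E\perp E,\Psi)$ is a marked lattice.
\end{nota}

\begin{prop}\label{rank16}
Every marked lattice of rank $16$ is isomorphic to $(E\perp E,\Psi)$. The
automorphism group of $(E\perp E,\Psi)$ is $B=\la h\ra\wr\la t\ra$, of order $50$.
\end{prop}

\begin{proof}
Let $(U,\varphi)$ have rank 16. By \refpp{six}, we may assume that
$A^4\le U\le(A^*)^4$. Then $\sigma$ identifies $U/A^4$ with a self-orthogonal plane
in $\FF_5^4$. After a permutation of coordinates, this plane has a basis
$(1,0,a,b)$, $(0,1,a',b')$. The squares in $\FF_5$ are $0,\pm1$, so $1+a^2+b^2=0$
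forces exactly one of $a,b$ to vanish. The same holds for $a',b'$. As $aa'+bb'=0$,
the two basis vectors have disjoint supports.

Thus $U$ is an orthogonal sum of two lattices of rank 8. Each is even and
unimodular and is marked by the restriction of $\varphi$, so \refpp{rank8} gives
the first statement. It also gives the second, since an isometry of $E\perp E$
permutes the two components of the root system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thQ}]
(i) Let $Q=\ker\Psi=\{(u,v)\in E\perp E\mid u+v\in R\}$, a rootless even lattice of
determinant $5^4$. It contains $R\perp R$, so $5Q^*\le5(R^*\perp R^*)\le Q$ and
$\dg Q\cong5^4$. Uniqueness follows from \refpp{markings} and \refpp{rank16}.

(iii) By \refpp{rank16}, $O(Q)$ is transitive on $\mathcal M(Q)$, with stabilizer
$B$. So $|O(Q)|=10\,|O^+(4,5)|$, and the kernel $D$ of the action on $\dg Q$ lies
in $B$.

We have $t=t_M$ for the sublattice $M=\{(u,-u)\mid u\in E\}\cong EE_8$ of $Q$. By
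\refpp{ssd}, $D$ contains $t$ and its conjugate $t'$ under $h\oplus1$. Since
$t't=h\oplus h^{-1}$, the group $\la t,t'\ra$ is $Dih_{10}$, of prime index in $B$.
On the other hand $h\oplus1\notin D$. Indeed, for $u\in R^*$ the vector $(u,u)$
lies in $Q^*$ and is moved by $((h-1)u,0)$, which by \eqref{chain} is not always
in $Q$. Hence $D=\la t,t'\ra$, and a comparison of orders shows that
$O(Q)\to O(\dg Q)$ is onto. Every SSD involution lies in $D$ by \refpp{ssd}, and
every involution of $D$ is conjugate to $t_M$.

(ii) The actions on $D$ by conjugation and on $\dg Q$ define a homomorphism
\[
O(Q)\longrightarrow Aut(D)\times O(\dg Q)\cong Frob(20)\times O^+(4,5).
\]
Its kernel is $Z(D)=1$, so its image has index 2. The image meets the first factor
in $Inn(D)$, of order 10.

Let $d$ act as $\delta$ on all four copies of $A^*$. It preserves $E\perp E$ and
$\Psi d=(\Psi_1,2\Psi_2)$, so $d\in O(Q)$. As $\delta\tau\delta^{-1}=\tau^2$,
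conjugation by $d$ squares $h\oplus h^{-1}$, and so is an outer automorphism of
$D$. Thus $O(Q)$ maps onto $Aut(D)$. The image therefore meets the second factor in
a group of order $|O(Q)|/20=\frac12|O^+(4,5)|$.
\end{proof}

\begin{rem}
By \eqref{chain}, $Q=M+(h\oplus1)M$. Up to the sign of the second coordinate, this
is the model of the lattice $DIH_{10}(16)$ given in \cite[Remark 4.5]{GL}.
\end{rem}

\section{Embeddings in Niemeier lattices}

\begin{lem}\label{over}
Let $L$ be $R$ or $Q$, of rank $n$, and let $X$ be an even lattice with
$L<X\le L^*$. Either $|X:L|=5$ and the root system of $X$ is $A_4^{n/4}$, or
$|X:L|=25$ and it is $E_8^{n/8}$.
\end{lem}

\begin{proof}
The totally singular space $X/L$ lies in a totally singular plane, so $X\le U$ for
some $(U,\varphi)\in\mathcal M(L)$. Apply \refpp{six} if $X\neq U$, and
\refpp{rank8} or \refpp{rank16} if $X=U$.
\end{proof}

\begin{lem}\label{norms}
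Nonzero vectors have norm at least $\frac45$ in $R^*$ and at least $\frac85$ in
$Q^*$. Moreover, $O(Q\perp R)=O(Q)\times O(R)$.
\end{lem}

\begin{proof}
If an isometry $g$ satisfies $1+g+\dots+g^4=0$, then
\[
\sum_{k=1}^4(g^kx-x)\cdot(g^kx-x)=10\,x\cdot x,
\]
and no term vanishes when $x\ne0$. For $x\in R^*$ take $g=h$. Then $g^kx-x\in E$ by
\eqref{chain}, so each term is at least 2. For $x\in Q^*$ take
$g=h\oplus h^{-1}\in D$. Then $g^kx-x\in Q$, so each term is at least 4.

It follows that the vectors of norm $\frac45$ in $Q^*\perp R^*$ lie in $R^*$. They
span $\QQ\otimes R$, because $R^*\ge A^*\perp A^*$. So every isometry of $Q\perp R$
preserves $R$ and $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thN}]
The overlattices $N$ correspond to the subspaces $W=W^\perp$ of $\dg Q\perp\dg R$.
Put $S=W\cap\dg Q$ and $T=W\cap\dg R$. Since $W=W^\perp$, the projections of $W$ to
$\dg Q$ and $\dg R$ are the annihilators $S^\perp$ and $T^\perp$ in those spaces. So
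$W/(S\oplus T)$ is the graph of an isomorphism
\[
\gamma:S^\perp/S\longrightarrow T^\perp/T
\]
which negates the quadratic form. In particular $\dim S=\dim T=e\le2$. Conversely,
any totally singular $S,T$ and any such $\gamma$ define an overlattice. Each value
of $e$ occurs, since both quotients are split of dimension $4-2e$.

By \refpp{thR} and \refpp{thQ}, $O(Q)\times O(R)$ induces all of
$O(\dg Q)\times O(\dg R)$, with kernel $D$. So by \refpp{finite}(ii) it is
transitive on the triples $(S,T,\gamma)$ with a given $e$. The stabilizer $H$
consists of the pairs which preserve $S$ and $T$ and whose actions on $S^\perp/S$
and $T^\perp/T$ correspond under $\gamma$. By \refpp{finite}(ii) again,
$H\cap O(R)\cong P_e\cong(H\cap O(Q))/D$, and $H$ maps onto $O(S^\perp/S)$ with
kernel $(H\cap O(Q))\times(H\cap O(R))$. For $e=0$, each element of $O(Q)$ occurs
in exactly one such pair.

Finally, $\frac85+\frac45>2$, so by \refpp{norms} each root of $N$ lies in
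$N\cap Q^*$ or in $N\cap R^*$. By \refpp{over}, the root system of $N$ is empty,
$A_4^6$ or $E_8^3$ for $e=0,1,2$. Now use \refpp{quoted}(v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thLeech}]
The case $e=0$ of \refpp{thN} gives existence. Any sublattice $X$ of the stated
kind is rootless, hence isometric to $R$ or $Q$. As $\Lambda$ is rootless,
\refpp{over} shows that $X$ is primitive. By \refpp{quoted}(iv), its orthogonal
complement has discriminant group $5^4$, so is isometric to the other one of $R$
and $Q$. Thus every such $X$ exhibits $\Lambda$ as an overlattice of $Q\perp R$
with $e=0$, and these overlattices form a single orbit under $O(Q)\times O(R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coD}]
The fixed sublattice of $D$ in $\Lambda$ is $R$. So the normalizer of $D$ is the
group $H$ for $e=0$, and \refpp{thN} gives the first statement.

By the proof of \refpp{thQ}(ii), the centralizer maps isomorphically onto a
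subgroup $C$ of index 2 in $G=O(\dg Q)$. The image of $d$ lies outside $C$, since
$d$ induces an outer automorphism of $D$. This image stabilizes the totally
singular plane $(E\perp E)/Q$, so has determinant 1. Hence $C\ne SO^+(4,5)$. As
reflections generate $G$, it follows that $C$ contains a reflection $r$. Then
$C=G'{:}\la r\ra$, and \refpp{finite}(iii) applies.
\end{proof}

\begin{rem}\label{corrections}
By \refpp{thN}, the three orbits have lengths $28800$, $10368$ and $144$. Their sum
is $39312=2\cdot6\cdot26\cdot126$, which is the number of maximal totally singular
subspaces of a split 8-space over $\FF_5$, as it must be. The groups listed for
$e=1$ in \cite[Theorem 1.7]{GL} would give $|H|=1600$ and an orbit longer than this
total. Also, the outer elements of the centralizer interchange the two factors
$SL(2,5)$, whereas \cite[Corollary 1.6]{GL} has them normalize each factor.
Correspondingly, the element $d$ shows that the subgroup $GL(2,5)$ of $P_2$ is not
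contained in $C$; compare \cite[Corollary 1.4]{GL}.
\end{rem}

\bigskip
\centerline{\Large\bf Appendices}
\appendix

\section{General facts about lattices}

The following results are classical. Part (v) is used only in Section 5.

\begin{thm}\label{quoted}
Let $L$ be an even lattice of rank $n$.

(i) {\rm(Milgram's formula \cite[Appendix 4]{MH})}
$\sum_{x\in\dg L}\exp(\pi i\,x\cdot x)=|\dg L|^{1/2}\exp(2\pi in/8)$.

(ii) {\rm\cite[Chapter VII]{Se}} If $L$ is unimodular and $n=8$ or $16$, its theta
series is the unique modular form of level $1$ and weight $n/2$ with constant term
$1$. So $L$ has $240$ or $480$ roots, respectively.

(iii) {\rm\cite[Chapter 4]{CS}} The roots of $L$ form an orthogonal union of systems
of types $A_k$, $D_k$ $(k\ge4)$, $E_6$, $E_7$, $E_8$. All of these except the $A_k$
contain $D_4$, and only $E_8$ spans a unimodular lattice.

(iv) {\rm\cite[Section 1]{Ni}} The map $X\mapsto X/L$ is a bijection from the even
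lattices between $L$ and $L^*$ to the totally singular subgroups of $\dg L$. If $L$
is unimodular, a primitive sublattice and its orthogonal complement have isomorphic
discriminant groups.

(v) {\rm\cite[Chapters 12, 16, 18]{CS}} A Niemeier lattice is determined up to
isometry by its root system, which may be empty.
\end{thm}

\begin{lem}\label{ssd}
If $M$ is an SSD sublattice of an integral lattice $L$, then $t_M$ preserves $L$
and is trivial on $\dg L$.
\end{lem}

\begin{proof}
The projection $x'$ of a vector $x\in L^*$ to $\QQ\otimes M$ lies in $M^*$. So
$x-t_Mx=2x'\in M\le L$.
\end{proof}

\section{The group $O^+(4,5)$}

For the following standard facts, see \cite[Chapters 7, 11, 12]{Ta}. Part (ii) is
Witt's extension theorem together with the shapes of the parabolic subgroups.

\begin{thm}\label{finite}
Let $V$ be a split quadratic space of dimension $4$ over $\FF_5$, and let
$G=O(V)=O^+(4,5)$.

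(i) $|G|=28800$, and $V$ has $12$ totally singular planes.

(ii) For $e=0,1,2$, the group $G$ is transitive on the totally singular $e$-spaces
$S$. The space $S^\perp/S$ is split, with orthogonal group $G$, $Dih_8$, $1$,
respectively. The stabilizer of $S$ maps onto this group, with kernel $P_0=1$,
$P_1=5^2{:}4$, $P_2=5{:}GL(2,5)$, respectively.

(iii) $G$ is generated by reflections. Its commutator subgroup
$G'\cong SL(2,5)\circ SL(2,5)$ has index $4$, and every reflection interchanges the
two central factors.
\end{thm}

\begin{thebibliography}{99}

\bibitem{Co} J.~H. Conway, A characterisation of Leech's lattice,
\emph{Invent. Math.} 7 (1969), 137--142.

\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices and
Groups}, 3rd ed., Springer, 1999.

\bibitem{El} A. Elduque, Jordan gradings on exceptional simple Lie algebras,
arXiv:0810.2737.

\bibitem{GL} R.~L. Griess Jr. and C.~H. Lam, A moonshine path for $5A$ and
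associated lattices of ranks 8 and 16, arXiv:1006.3907. Statements and their
numbers are quoted from the arXiv version.

\bibitem{GLee8} R.~L. Griess Jr. and C.~H. Lam, $EE_8$-lattices and dihedral
groups, arXiv:0806.2753.

\bibitem{Ko} B. Kostant, The principal three-dimensional subgroup and the Betti
numbers of a complex simple Lie group, \emph{Amer. J. Math.} 81 (1959), 973--1032.

\bibitem{LS} C.~H. Lam and H. Shimakura, Extra automorphisms of cyclic orbifolds of
lattice vertex operator algebras, arXiv:2103.08085.

\bibitem{MH} J. Milnor and D. Husemoller, \emph{Symmetric Bilinear Forms},
Springer, 1973.

\bibitem{Ni} V.~V. Nikulin, Integral symmetric bilinear forms and some of their
applications, \emph{Math. USSR Izv.} 14 (1980), 103--167.

\bibitem{Nu} H. Nukui, Classification of finite symplectic automorphism groups of
K3 surfaces in characteristic 5, arXiv:2612.51070.

\bibitem{SH} R. Scharlau and B. Hemkemeier, Classification of integral lattices
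with large class number, \emph{Math. Comp.} 67 (1998), 737--749.

\bibitem{Se} J.-P. Serre, \emph{A Course in Arithmetic}, Springer, 1973.

\bibitem{Ta} D.~E. Taylor, \emph{The Geometry of the Classical Groups}, Heldermann,
1992.

\end{thebibliography}

\end{document}
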